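\documentclass{amsart}

\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\lmcalc}{\ensuremath{\lambda\mu}-calculus}
\newcommand{\eps}{\varepsilon}
\newcommand{\imp}{\rightarrow}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\on}{\bowtie}
\newcommand{\nil}{{\diamond}}
\newcommand{\match}{\mathsf{match}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\VC}{\mathsf{VC}}
\newcommand{\pv}{\mathsf{pv}}
\newcommand{\view}[1]{\ulcorner #1\urcorner}
\newcommand{\proj}[2]{#1{\restriction}_{#2}}
\newcommand{\fol}{\mathbin{;}}
\newcommand{\ovar}{\ensuremath{\mathcal{O}}}
\newcommand{\Scat}{\mathcal{S}}
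\newcommand{\Gcat}{\mathcal{G}_1^{\mathtt{tf}}}

\begin{document}

\title[First-order games by head reduction]{Equivalence completeness of first-order games by head reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{game semantics; first-order classical logic; lambda-mu-calculus; full completeness; head reduction}

\begin{abstract}
We give a short and self-contained proof of Laurent's theorem that the first-order lambda-mu-calculus and the total finite innocent strategies with mu-pointers form equivalent categories.

Moves are written as terms and strategies are computed by head reduction. One logical relation deals with the equations of the calculus, and one substitution deals with the composition of strategies.
\end{abstract}

\maketitle

\section*{Introduction}

Dialogue games describe a proof as a way of defending a formula. In the games of Hyland, Ong and Nickau~\cite{ho,nickau} strategies can be composed, so one can ask whether proofs and strategies form the same category. Laurent~\cite{laurent} answered this question for first-order classical logic. He equipped plays with first-order instantiations and with a second family of pointers, the $\mu$-pointers, and he proved his model \emph{equivalence complete}: the syntactic category $\Scat$ of a first-order version of Parigot's \lmcalc~\cite{parigot} is equivalent to a category $\Gcat$ of total finite innocent strategies.

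His proof develops the categorical structure of the model and the normal forms of the calculus separately, and then compares them. We reach the same theorem (Theorem~\ref{thmmain}) directly, from three observations.
\begin{itemize}
\item Once a term is applied to a complete stack of arguments, every equation of the calculus, $\eta$ included, amounts to at most one step of head reduction on each side.
\item A move is a variable applied to such a stack. The condition on $\mu$-pointers says that this application is well typed.
\item Hiding is a substitution. It turns an interaction between the strategies of two terms into head reductions of their composite.
\end{itemize}
The following table shows what they replace.
\begin{center}
\small
\begin{tabular}{|p{0.19\textwidth}||p{0.45\textwidth}|p{0.22\textwidth}|}
\hline
step & in~\cite{laurent} & here \\
\hline
normal forms and soundness & rewriting of formulas, translation into simple types, Parigot's normalization theorem~\cite{parigotsn}, control categories~\cite{selinger} & one logical relation (Proposition~\ref{propnf}) \\
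\hline
definability & $\lambda\mu$-forests, compared with the categorical interpretation & unfolding a definition (Proposition~\ref{propff}) \\
\hline
composition & zipping, associativity, composition of innocent strategies, completeness result of~\cite{dhr} & one substitution (Proposition~\ref{propcomp}) \\
\hline
\end{tabular}
\end{center}

From~\cite{laurent} we take the definitions. The proof of the theorem assumes only the elementary properties of typing and substitution. In particular we do not assume that $\Gcat$ is a category: associativity, and the fact that total finite innocent strategies compose, come out with the equivalence. Laurent's results on the larger category of all innocent strategies are neither used nor reproved. Section~\ref{seccompo} shows that our functor is the usual compositional interpretation.

\medskip
\noindent\emph{Related works.}
The closest one is~\cite[Section~5.3]{laurent}, which shows, after the completeness theorem, that executing a term in Krivine's machine produces views. We make this execution the definition of the interpretation. The link between interaction and abstract machines is due to Danos, Herbelin and Regnier~\cite{dhr} and, following Coquand~\cite{coquandgames}, to Curien and Herbelin~\cite{ch}; see also Ong's traversals~\cite{ong}. Reading views as branches of normal forms is standard~\cite{ho,herbelin}.

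Named moves and tables of terms come from operational game semantics~\cite{laird,lassenlevy}. In that setting, composition is related to substitution by Levy and Staton~\cite{levystaton} and by Borthelle, Hirschowitz, Jaber and Zakowski~\cite{bhjz}. The latter exclude infinite internal exchanges by looking at the age of head variables, and so do we.

Our logical relation is Tait's~\cite{tait}, in the binary form used by Coquand for $\beta\eta$-conversion~\cite{coquandconv}, with terms tested against stacks as in Krivine's realizability~\cite{krivine}. The reduction rules are those of Krivine's machine for the \lmcalc~\cite{sr}, and generic stacks are patterns in the sense of Zeilberger~\cite{zeilberger}. Our contribution is to combine these ideas into a direct proof for Laurent's calculus and model.

\tableofcontents

\section{Terms and normal forms}

\subsection{The first-order \texorpdfstring{\lmcalc}{lambda-mu-calculus}}

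Fix a countable first-order language, with terms $t$ and relation symbols $X$. Formulas and $\lambda\mu$-terms are taken up to renaming of bound variables:
\begin{align*}
A &::= \top \mid \bot \mid X\vec t \mid A\imp A \mid A\wedge A \mid \forall xA \\
M &::= a \mid \lambda a.M \mid (M)M \mid \pair MM \mid \pi_iM \mid \star \mid \mu\alpha.M \mid [\alpha]M \mid \Lambda x.M \mid M\{t\}
\end{align*}
We call $(M)N$, $\pi_iM$, $[\alpha]M$ and $M\{t\}$ \emph{eliminations}. A free first-order variable is either a \emph{parameter} (a $\mathcal P$-variable in~\cite{laurent}) or one of the \emph{\ovar-variables} $o_0,o_1,\dots$ A term or formula is \emph{closed} if all its free variables are parameters. A context assigns formulas to $\lambda$-variables $a$ and to $\mu$-variables $\alpha$. The typing rules are in Table~\ref{tabrules}, with the unchanged part of the context omitted.

A \emph{stack} is a list $E=e_1.\cdots.e_k.\kappa$ with $k\geq0$. Each item $e_j$ is a term (an \emph{argument}), an \emph{index} $1$ or $2$, or a first-order term (a \emph{witness}). The \emph{tail} $\kappa$ is a $\mu$-variable or the symbol $\nil$. The application $M\on E$ is a notation for a term:
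\begin{gather*}
M\on\nil=M \qquad M\on\alpha=[\alpha]M \qquad M\on N.E=(M)N\on E \\
M\on i.E=\pi_iM\on E \qquad M\on t.E=M\{t\}\on E
\end{gather*}
The substitution $M[E/\alpha]$ replaces, recursively, each subterm $[\alpha]P$ by $P\on E$.

\begin{table}
\begin{gather*}
\frac{a:A\vdash M:B}{\lambda a.M:A\imp B}\qquad
\frac{M_1:A_1\quad M_2:A_2}{\pair{M_1}{M_2}:A_1\wedge A_2}\qquad
\frac{\alpha:A\vdash M:\bot}{\mu\alpha.M:A}\qquad
\frac{M:A}{\Lambda x.M:\forall xA}\,(*)\\[1ex]
\frac{M:A\imp B\quad N:A}{(M)N:B}\qquad
\frac{M:A_1\wedge A_2}{\pi_iM:A_i}\qquad
\frac{M:A\quad\alpha:A}{[\alpha]M:\bot}\qquad
\frac{M:\forall xA}{M\{t\}:A[t/x]}\\[1ex]
a:A\vdash a:A\qquad\quad \star:\top\qquad\quad (*)\ \text{$x$ is not free in the context}
\end{gather*}
\[
\begin{array}{ll}
(\beta) & (\lambda a.M)N\simeq M[N/a]\qquad \pi_i\pair{M_1}{M_2}\simeq M_i\qquad (\Lambda x.M)\{t\}\simeq M[t/x]\\
(\eta) & \lambda a.(M)a\simeq M\qquad \pair{\pi_1M}{\pi_2M}\simeq M\qquad \Lambda x.M\{x\}\simeq M\qquad(a,x\notin M)\\
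(\eta_\top) & \star\simeq M\qquad(M:\top)\\
(\mu) & (\mu\alpha.M)\on e.\nil\simeq\mu\beta.M[e.\beta/\alpha]\qquad(\text{$e$ any item, $\beta$ fresh})\\
(\theta) & \mu\alpha.[\alpha]M\simeq M\qquad(\alpha\notin M)\\
(\rho) & [\beta]\mu\alpha.M\simeq M[\beta/\alpha]\\
(\rho_\bot) & [\alpha]M\simeq M\qquad(\alpha:\bot)
\end{array}
\]
\caption{Typing rules and equations}\label{tabrules}
\end{table}

We write $\simeq$ for the congruence on typed terms generated by Table~\ref{tabrules}, and keep $=$ for syntactic identity. This is the theory $\beta\eta\mu\rho\theta$ of~\cite{laurent}. As usual, an equation relates two terms of the same type in the same context.\footnote{The context matters: if it contains $\alpha:\top$, every term of type $\bot$ is equal to $[\alpha]\star$.}

\begin{defi}[Syntactic category]
The objects of $\Scat$ are the closed formulas. A morphism from $A$ to $B$ is a $\simeq$-class of closed terms of type $A\imp B$. The identity is $\lambda a.a$, and $M:A\imp B$ followed by $N:B\imp C$ is $\lambda a.(N)(M)a$.
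\end{defi}

\subsection{Head reduction}

The relation $\succ$ is defined on terms, typed or not, by:
\begin{align*}
(\lambda a.M)\on N.E&\succ M[N/a]\on E & \pair{M_1}{M_2}\on i.E&\succ M_i\on E\\
(\Lambda x.M)\on t.E&\succ M[t/x]\on E & (\mu\alpha.M)\on E&\succ M[E/\alpha]
\end{align*}
A term has at most one decomposition $H\on E$ in which $H$ is not an elimination. Hence $\succ$ is deterministic, and $b\on E$ is irreducible for every variable $b$, which we call its \emph{head}. Reduction creates no free variable. A step remains a step if we substitute terms for $\lambda$-variables, first-order terms for first-order variables and $\mu$-variables for $\mu$-variables.

A typed term is \emph{proper} if its free $\mu$-variables all have types of the form $X\vec t$. A \emph{command} is a proper term of type $\bot$. The \emph{stacks of type $A$} are those which consume $A$ completely:
\begin{itemize}
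\item $\nil$ has type $\bot$, and a $\mu$-variable of type $X\vec t$ is a stack of that type;
\item $N.E$ has type $A\imp B$ if $N:A$ is proper and $E$ has type $B$;
\item $i.E$ has type $A_1\wedge A_2$ if $E$ has type $A_i$;
\item $t.E$ has type $\forall xA$ if $E$ has type $A[t/x]$.
\end{itemize}
No stack has type $\top$.

\begin{lem}[Progress]\label{lemprogress}
A command $K$ either is $b\on E$, with $E$ a stack of the type of $b$, or reduces to a command $K'\simeq K$.
\end{lem}

\begin{proof}
Remove the outer eliminations of $K$ until a term $H$ which is not an elimination is reached. Among them, a $[\alpha]P$ has type $\bot$, so by properness it can only be the outermost one. Thus $K=H\on E$ with $E$ a stack of the type of $H$. In particular $H\neq\star$, and a rule applies unless $H$ is a variable. The reduct is a command since substitution preserves typing.

The first three rules are instances of $(\beta)$. We prove $(\mu\alpha.M)\on E\simeq M[E/\alpha]$ by induction on $E$. If $E$ is a $\mu$-variable, this is $(\rho)$. If $E=\nil$, then $\mu\alpha.M\simeq\mu\alpha.[\alpha](M[\nil/\alpha])\simeq M[\nil/\alpha]$ by $(\rho_\bot)$ and $(\theta)$. If $E=e.E'$, use $(\mu)$, the induction hypothesis and $M[e.\beta/\alpha][E'/\beta]=M[E/\alpha]$.
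\end{proof}

\subsection{Normal forms}

The \emph{shape} of a stack is its list of indices. A stack of type $A$ is \emph{generic} if its arguments, its witnesses and its tail (unless it is $\nil$) are distinct fresh variables. A formula has finitely many shapes and, up to renaming, one generic stack $p$ of each shape.

Given a command $K_p$ for each generic stack of type $A$, we define a term $\match(p\mapsto K_p)$ of type $A$, which binds the variables of $p$ in $K_p$. It is $\star$ if $A=\top$, and otherwise:
\begin{align*}
\match(\nil\mapsto K)&=K & \match(a.p\mapsto K_p)&=\lambda a.\match(p\mapsto K_p)\\
\match(\alpha\mapsto K)&=\mu\alpha.K & \match(x.p\mapsto K_p)&=\Lambda x.\match(p\mapsto K_p)
\end{align*}
\[
\match(i.p\mapsto K_{i,p})=\pair{\match(p\mapsto K_{1,p})}{\match(p\mapsto K_{2,p})}
\]
Induction on $A$ gives two laws, the second by $(\eta)$, $(\eta_\top)$ and $(\theta)$:
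\begin{equation}\label{eqmatch}
\match(p\mapsto K_p)\on p\succ^*K_p\qquad\qquad M\simeq\match(p\mapsto M\on p).
\end{equation}

\begin{defi}[Normal form]
A proper term is \emph{normal} if it is $\match(p\mapsto b_p\on E_p)$ where, inductively, the arguments of every $E_p$ are normal. The partial function $\nf$ is defined on proper terms of a given type by the recursion
\begin{equation}\label{eqnf}
\nf(M)=\match\bigl(p\mapsto b_p\on\nf(E_p)\bigr)\qquad\text{where }M\on p\succ^*b_p\on E_p.
\end{equation}
Here $\nf$ acts on each argument of $E_p$. The result is defined when all the reductions and the recursion itself terminate.
\end{defi}

By Lemma~\ref{lemprogress} and~\eqref{eqmatch}, if $\nf(M)$ is defined then it is normal and $\nf(M)\simeq M$. By~\eqref{eqmatch} again, $\nf(N)=N$ for every normal $N$.

\begin{prop}[Normalization]\label{propnf}
The function $\nf$ is total. Two closed terms of the same type satisfy $M\simeq M'$ if and only if $\nf(M)=\nf(M')$. Hence every class of closed terms contains exactly one normal term.
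\end{prop}

\begin{proof}
Write $M\approx M'$ if $\nf(M)$ and $\nf(M')$ are defined and equal. This holds exactly when $M\on p\approx M'\on p$ for all generic $p$. On commands, $\approx$ is unchanged by reducing or expanding either side.

We work with proper terms in an ambient context which has infinitely many $\lambda$-variables of each type and infinitely many $\mu$-variables of each type $X\vec t$. By induction on the number of connectives and quantifiers of $A$, define $\sim$ on stacks and on terms of type $A$:
\begin{itemize}
\item $E\sim E'$ if they differ only in their arguments, and corresponding arguments are related by $\sim$;
\item $M\sim M'$ if $M\on E\approx M'\on E'$ whenever $E\sim E'$.
\end{itemize}
By the same induction, $\sim$ is symmetric and transitive (for transitivity on terms, note that $E\sim E'$ implies $E'\sim E'$).

\smallskip
\emph{First step: $a\sim a$ for every variable, and $M\sim M'$ implies $M\approx M'$.}
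We prove both claims by induction on the type. If $E\sim E'$, their arguments have the same normal forms by the second claim at smaller types, so $a\on E\approx a\on E'$. A generic stack satisfies $p\sim p$ by the first claim at smaller types, so $M\sim M'$ gives $M\on p\approx M'\on p$.

\smallskip
\emph{Second step: the typing rules.}
Consider an arbitrary finite context. Two substitutions $\gamma,\gamma'$ are \emph{related} if they agree on first-order variables, send each declared $a:B$ to related terms of type $B\gamma$, and send each declared $\alpha:B$ to related stacks of type $B\gamma$. For $M,M':A$ in this context, write $M\equiv M'$ if $M\gamma\sim M'\gamma'$ for all related $\gamma,\gamma'$. This relation is again symmetric and transitive.

It relates each variable to itself, and $\star\equiv\star$ since no stack has type $\top$. It is also preserved by each of the other rules. An elimination only enlarges the stack, or supplies it:
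\[
(M\on e.\nil)\gamma\on E=M\gamma\on e\gamma.E\qquad\qquad([\alpha]M)\gamma\on\nil=M\gamma\on\gamma(\alpha),
\]
and the new stacks on the two sides are related. For $\lambda$, $\Lambda$, $\mu$ and pairs, one step of reduction on each side leads to an instance of a premise. For the three binders, $\gamma$ and $\gamma'$ are extended by, respectively, the related first arguments, the common first witness, and the two stacks themselves. They remain related, thanks to $(*)$ in the case of $\Lambda$. Therefore $M\equiv M$ for every typed $M$, and $\equiv$ is a congruence.

\smallskip
\emph{Third step: the equations.}
Let $P\simeq Q$ be an equation of Table~\ref{tabrules}, $\gamma$ a substitution as above and $E$ a stack of the appropriate type. Then $P\gamma\on E$ and $Q\gamma\on E$ have a common reduct. Writing $M$ and $e$ for their images by $\gamma$:
\begin{itemize}
\item for $(\beta)$, the left side reduces to the right side;
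\item for $(\eta)$, $E$ is some $e.E'$ and the left side reduces to $M\on e.E'$;
\item for $(\eta_\top)$, there is no $E$;
\item for $(\mu)$, both sides reduce to $M[e.E/\alpha]$;
\item for $(\theta)$, $(\mu\alpha.[\alpha]M)\on E\succ M\on E$;
\item for $(\rho)$, $E=\nil$ and $(\mu\alpha.M)\on\gamma(\beta)\succ M[\gamma(\beta)/\alpha]$;
\item for $(\rho_\bot)$, $\gamma(\alpha)=\nil$ and the two sides are identical.
\end{itemize}
So $P\equiv P$ gives $P\equiv Q$, and $\equiv$ contains $\simeq$.

\smallskip
A proper term can be renamed into the ambient context. By the first step, the identity substitution on its free variables is related to itself, so $M\equiv M$ gives $M\approx M$. In the same way $M\simeq M'$ gives $M\approx M'$ for closed terms. The converse follows from $\nf(M)\simeq M$.
\end{proof}

\section{The game model}

The first three subsections recall the definitions of~\cite[Section~2]{laurent}. Our arenas are the $1$-arenas of that paper, which are the objects of $\Gcat$.

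\subsection{Arenas}\label{secarenas}

\begin{defi}[Arena]
An \emph{arena} is a finite ordered forest, whose nodes are called \emph{moves}. A move carries a \emph{first-order label}, which is a list of variables bound in its subtree, and an \emph{atomic label}, which is empty or a single formula $X\vec t$. The free variables are parameters. Roots are \emph{initial}. Moves at even depth belong to \emph{Opponent} and the others to \emph{Player}.
\end{defi}

The sum $A+B$ is the concatenation of the two forests. The arena $A\imp B$ is $B$ with a copy of $A$ inserted to the left of the sons of each root. Pointers will always determine in which copy a move is played, so we do not distinguish the copies.

The forest $\sem\top$ is empty, $\sem\bot$ is one unlabelled node, and $\sem{X\vec t}$ is one node with atomic label $X\vec t$. We put $\sem{A\wedge B}=\sem A+\sem B$ and $\sem{A\imp B}=\sem A\imp\sem B$. Finally, $\sem{\forall xA}$ is $\sem A$ with $x$ added in front of the first-order label of each root.

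Every arena is $\sem A$ for some closed $A$. Indeed, a forest is denoted by the conjunction of the formulas of its trees. A tree with labels $\vec x$ and $R$, whose immediate subtrees are denoted by $A_1,\dots,A_k$, is denoted by $\forall\vec x(A_1\imp\cdots\imp A_k\imp R)$, with $R=\bot$ if the atomic label is empty.

\subsection{Plays and innocence}

\begin{defi}[Play]
A \emph{play} is a finite sequence of moves, alternately by Opponent and Player and starting with Opponent, with the following data.
\begin{itemize}
\item Each non-initial occurrence has a \emph{$\lambda$-pointer} to an earlier occurrence of its father, its \emph{justifier}.
\item Each occurrence $m$ has an \emph{instantiation}, which gives a first-order term for each variable of its first-order label. Opponent uses \ovar-variables, never the same one twice. Player uses terms built on parameters and on \ovar-variables played earlier. The substitution $\theta_m$ collects the instantiations of $m$ and of its iterated justifiers.
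\item Each Player occurrence $n$ with an atomic label $R$ has a \emph{$\mu$-pointer} to an earlier Opponent occurrence $m$ with an atomic label $S$ such that $R\theta_n=S\theta_m$.
\end{itemize}
\end{defi}

A play is a \emph{view} if every Opponent move after the first is justified by its predecessor, and Opponent plays $o_0,o_1,\dots$ in this order. The \emph{pre-view} of a play is the subsequence given by $\pv(\eps)=\eps$, by $\pv(sn)=\pv(s)n$ for a Player move $n$, and by $\pv(sm)=\pv(s')m$ for an Opponent move $m$. Here $s'$ is the prefix of $s$ which ends with the justifier of $m$, and is empty if $m$ is initial. If $\pv(s)$ is a play, renaming its \ovar-variables in order gives a view $\view s$.

\begin{defi}[View function]
A \emph{view function} $\sigma$ is a set of even-length views which contains $\eps$, is closed under even-length prefixes, and contains at most one extension $smn$ of any $sm$. It is \emph{total} if it contains one whenever $s\in\sigma$ and $sm$ is a view. It is \emph{finite} if it is a finite set. Its \emph{view closure} $\VC(\sigma)$, the associated innocent strategy, is the least set which contains $\eps$ and every play $smn$ with $s\in\VC(\sigma)$ and $\view{smn}\in\sigma$.
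\end{defi}

\subsection{Identity and composition}

The identity on $A\imp A$ is the \emph{copycat} view function. Player repeats each Opponent move $m$ in the other $A$, with the same instantiation and, if there is an atomic label, with a $\mu$-pointer to $m$. The repetition is justified by $m$ if $m$ is initial, and otherwise by the move preceding the justifier of $m$.

An \emph{interaction sequence} $u$ is a sequence of moves of $(A\imp B)\imp C$ with $\lambda$-pointers and instantiations. Each occurrence has at most one $\mu$-pointer, which goes to an earlier occurrence and does not link $A$ and $C$. Moves in $A$ or $C$ are \emph{external}, and have the owner they have in $A\imp C$. A move in $B$ belongs to Player in one of $A\imp B$ and $B\imp C$, the \emph{sender}, and to Opponent in the other, the \emph{receiver}. It has an instantiation for each of them. The variables in all the Opponent instantiations are distinct.

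The projections $\proj u{A\imp B}$ and $\proj u{B\imp C}$ keep the moves of the arenas concerned. A move in $B$ keeps the instantiation of that side, and keeps its $\mu$-pointer on the side of the sender only. The projection $\proj u{A\imp C}$ keeps the external moves and \emph{hides} $B$:
\begin{itemize}
\item an initial move of $A$ now points to the justifier of its justifier;
\item $\mu$-pointers are followed through $B$ until they reach an external move;
\item the variables received with each move in $B$ are replaced by the terms sent with it, repeatedly, until none of them is left.
\end{itemize}
For sets of plays $U$ and $V$, and then for view functions $\sigma$ and $\tau$, composition is:
\begin{align*}
U\fol V&=\{\proj u{A\imp C}\mid\proj u{A\imp B}\in U,\ \proj u{B\imp C}\in V,\ \proj u{A\imp C}\text{ is an even-length play}\}\\
\sigma\fol\tau&=\{\view s\mid s\in\VC(\sigma)\fol\VC(\tau)\}
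\end{align*}
We write $\Gcat$ for the arenas and the total finite view functions on arrow arenas, with these operations. That it is a category is part of Theorem~\ref{thmmain}.

\subsection{Moves as commands}

We now replace pointers by \emph{names}, that is, by variables introduced along a play. For plays on $\sem A$, Player owns one name $r:A$ from the start.

\begin{lem}[Naming]\label{lemnaming}
Plays on $\sem A$ correspond bijectively to the alternating sequences $m_1n_1m_2\dots$ of commands of the following forms, up to renaming of the $\lambda$- and $\mu$-variables they introduce.
\begin{itemize}
\item An Opponent move is $c\on p$, where $c$ is an earlier Player name and $p$ is generic, with \ovar-variables as witnesses. The variables of $p$ become Opponent names.
\item A Player move is $b\on q$, where the arguments of $q$ are distinct fresh variables, which become Player names. Its other variables are parameters or earlier Opponent names.
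\end{itemize}
\end{lem}

\begin{proof}
By induction on a formula $F$, the roots of $\sem F$ correspond to the shapes of $F$ in the following way. Let the generic stack of a shape have witnesses $\vec x$ and arguments of types $F_1,\dots,F_k$. Then the root has first-order label $\vec x$, its atomic label $R$ is the type of the tail (empty for $\nil$), and the forest below it is $\sem{F_1}+\dots+\sem{F_k}$.

So choosing an initial move means choosing a shape for $r$. Choosing another move with its justifier means choosing an argument introduced by the other player, and a shape for it. Take the instantiation of this occurrence $m$ as the list of witnesses. By induction along the play, the command is well typed exactly when its arguments have types $F_j\theta_m$ and its tail has type $R\theta_m$ (or is $\nil$ if there is no $R$). For Opponent, the tail is a fresh variable of that type. For Player, it is the tail of an earlier Opponent move with the same instantiated label, and this choice is exactly a $\mu$-pointer.
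\end{proof}

From now on plays are written in this way.

\begin{exa}
The view on $\forall x(\forall y(Xx\imp Xy)\imp\bot)\imp\bot$ drawn in~\cite[Section~2.5]{laurent} becomes, with a parameter $z$:
\[
(r\on f.\nil)\ (f\on z.c.\nil)\ (c\on o_0.d.\alpha)\ (f\on o_0.c'.\nil)\ (c'\on o_1.a.\beta)\ (a\on\alpha).
\]
The last move is justified by the fifth and has a $\mu$-pointer to the third. It is legal because $a$ and $\alpha$ both have type $Xo_0$.
\end{exa}

\section{Terms as strategies}

\subsection{Runs}

\begin{defi}[Run]
Let $M:A$ be closed. A play $m_1n_1\dots m_kn_k$ on $\sem A$ is a \emph{run} of $M$ if there is a substitution $\gamma$ of terms for its Player names, called its \emph{table}, such that
\[
\gamma(r)=M\qquad\text{and}\qquad m_i\gamma\succ^*n_i\gamma\quad(1\leq i\leq k).
\]
We write $\Run(M)$ for the set of runs, and $\sem M$ for the set of those which are views.
\end{defi}

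Runs are closed under renaming of \ovar-variables and under even-length prefixes.

\begin{lem}[Responses]\label{lemresp}
A run $s$ has a unique table $\gamma$. Each $\gamma(c)$ has the type of $c$, and its free variables are parameters or Opponent names older than $c$. Every play $sm$ extends to a unique run $smn$, and both $n$ and the new entries of the table depend only on $m\gamma$.
\end{lem}

\begin{proof}
By induction on $s$. The command $m\gamma$ has only parameters and Opponent names free. By Proposition~\ref{propnf}, it reduces to some $b\on E$. A table does not affect the head of a Player move $n$, so $n\gamma$ is irreducible and has to be $b\on E$. Thus $n$ is $b\on E$ with fresh names in place of the arguments, and the table sends these names to these arguments. This move is legal by Lemma~\ref{lemnaming}, and the new entries have the stated types and free variables.
\end{proof}

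In particular $\sem M$ is a total view function.

\begin{lem}[Innocence]\label{leminn}
$\sem M=\{\view s\mid s\in\Run(M)\}$ and $\VC(\sem M)=\Run(M)$.
\end{lem}

\begin{proof}
We show by induction that the pre-view of a run is a run, with the restricted table. Let $smn$ be a run with table $\gamma$, so that $\pv(smn)=\pv(s')mn$ for an even-length prefix $s'$ of $s$. The head of $m$ is $r$ or is introduced by the last move of $s'$. Hence $\pv(s')m$ is a play, in which $m\gamma$ is the same command as in $sm$. By Lemma~\ref{lemresp}, it receives the same response and the same new entries. This proves the first equality, and the inclusion $\Run(M)\subseteq\VC(\sem M)$.

Conversely, let $smn\in\VC(\sem M)$. By induction $s$ is a run, so there is a run $smn'$. Both $\pv(sm)n$ and $\pv(sm)n'$ are runs, whence $n=n'$.
\end{proof}

\subsection{Definability}

\begin{prop}[Full and faithful completeness]\label{propff}
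The map $M\mapsto\sem M$ induces a bijection from the closed terms of type $A$, up to $\simeq$, to the total finite view functions on $\sem A$.
\end{prop}

\begin{proof}
The \ovar-variables of a view are determined by their positions, so we may take views up to renaming of all the names they introduce. Let $\sigma$ be a total view function, $s\in\sigma$, and $c$ a name introduced by the last move of $s$ (or $c=r$ if $s=\eps$). Let $\sigma_{s,c}$ be the set of the $v$ with $sv\in\sigma$ which are empty or start with head $c$. Thus $\sigma=\sigma_{\eps,r}$. Each generic $p$ gives a unique $s_p=s(c\on p)n_p$ in $\sigma$, and
\begin{equation}\label{eqtree}
\sigma_{s,c}=\{\eps\}\cup\bigcup_p\,(c\on p)\,n_p\,\Bigl(\{\eps\}\cup\bigcup_d\sigma_{s_p,d}\Bigr)
\end{equation}
where $d$ ranges over the arguments of $n_p$.

A normal term has the same structure. By naming its arguments, we can write it
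\begin{equation}\label{eqterm}
N=\match\bigl(p\mapsto n_p[N_d/d]_d\bigr)
\end{equation}
where $n_p$ is a variable applied to a stack with fresh arguments $d$, and the $N_d$ are normal. Define $T_c(N)$ by the right-hand side of~\eqref{eqtree}, with $T_d(N_d)$ in place of $\sigma_{s_p,d}$. This is a finite set.
\begin{itemize}
\item \emph{We have $\sem M=T_r(\nf(M))$.} For $\sigma=\sem M$, Lemma~\ref{lemresp} reads $n_p$ and the entries $\gamma(d)$ off the irreducible reduct of $\gamma(c)\on p$. By~\eqref{eqnf}, $\nf(\gamma(c))$ is then the term~\eqref{eqterm} with $N_d=\nf(\gamma(d))$. So $\sigma_{s,c}=T_c(\nf(\gamma(c)))$ by induction on this normal form.
\item \emph{The map $T_c$ is injective.} The sequences of length two give the $n_p$. Their continuations with head $d$ give $T_d(N_d)$, hence $N_d$ by induction.
\item \emph{Every total finite $\sigma$ is $T_r(N)$ for a closed normal $N$.} By downward induction on the length of $s$, define $N_{s,c}$ by~\eqref{eqterm} with $N_d=N_{s_p,d}$. By Lemma~\ref{lemnaming}, it is a normal term of the type of $c$, whose free variables are parameters or Opponent names of $s$. By~\eqref{eqtree}, $T_c(N_{s,c})=\sigma_{s,c}$. Take $N=N_{\eps,r}$.
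\end{itemize}
Hence $T_r$ is a bijection from the closed normal terms to the total finite view functions, and Proposition~\ref{propnf} concludes.
\end{proof}

\subsection{Functoriality}

\begin{lem}[Identity]\label{lemid}
$\sem{\lambda a.a}$ is the copycat view function.
\end{lem}

\begin{proof}
The initial move $r\on a.p$ leads to $a\on p$. The response has the shape, the witnesses and the tail of $p$, and the table sends its $j$th argument $c_j$ to the $j$th argument $a_j$ of $p$. A next move $c_j\on p'$ leads to $a_j\on p'$, and the situation repeats. By Lemma~\ref{lemnaming}, these are the moves and the pointers of the copycat.
\end{proof}

Fix closed terms $M:A\imp B$ and $N:B\imp C$, and put $L=\lambda a.(N)(M)a$. Given an interaction sequence $u$, let $s_1$, $s_2$ and $w$ be its projections on $A\imp B$, $B\imp C$ and $A\imp C$. A \emph{round} consists of an external Opponent move, some moves in $B$ and an external Player move, where each move after the first is Player's reply to its predecessor in $s_1$ or $s_2$.

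If the three projections are even-length plays, then $u$ is a sequence of rounds. Indeed, when the three projections of a prefix have even length, the next move must be an external Opponent move. After it, $w$ and exactly one $s_i$ have odd length. In such a state the next move is not an external Opponent move, so it is a Player move of $s_1$ or $s_2$, and hence of $s_i$. If it is in $B$, we are in the same state for the other index. Otherwise all the lengths are even again.

Call $u$ an \emph{execution} if it is a sequence of rounds, the last one possibly unfinished, and if $s_1$ and $s_2$ are runs of $M$ and $N$, possibly extended by one Opponent move. Let $\gamma_1$ and $\gamma_2$ be their tables.

Each occurrence $m$ of an execution appears in two of the three projections, so it has two readings $m^-$ and $m^+$ as a term. We use the initial names $r_1$, $r_2$ and $r$ for $s_1$, $s_2$ and $w$, and share the other names as in Table~\ref{tabread}. Types play no part in what follows, and $w$ is not assumed to be a play.

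\begin{table}
\begin{tabular}{|l||ll|ll|}
\hline
occurrence $m$ & $m^-$ & & $m^+$ & \\
\hline
initial in $C$ & $r\on a.p$ & in $w$ & $r_2\on b.p$ & in $s_2$\\
initial in $B$ & $b\on q$ & in $s_2$ & $r_1\on a'.p$ & in $s_1$\\
initial in $A$ & $a'\on q$ & in $s_1$ & $a\on\bar q$ & in $w$\\
other external Opponent move & $c\on p$ & in $w$ & $c\on p$ & in $s_i$\\
other move in $B$ & $c\on q$ & sender & $c\on p$ & receiver\\
other external Player move & $c\on q$ & in $s_i$ & $c\on\bar q$ & in $w$\\
\hline
\end{tabular}

\medskip
\parbox{0.92\textwidth}{\small Within a row, $p$, $q$ and $\bar q$ have the same shape and the same arguments. The names $a$ and $b$ are introduced by an initial move of $C$, and $a'$ by an initial move of $B$. The second and third rows use those found by following $\lambda$-pointers.}
\medskip
\caption{The two readings of an occurrence}\label{tabread}
\end{table}

We order names by the position in $u$ where they are introduced, with $r$, $r_1$ and $r_2$ first. Define a substitution $\delta$ by:
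\begin{enumerate}
\item[(i)] $\delta(c)=\gamma_i(c)\delta$ for each Player name $c$ of $s_i$;
\item[(ii)] for each move in $B$, $\delta$ sends the witnesses and the tail of $p$ to the images by $\delta$ of those of $q$;
\item[(iii)] $\delta(r)=L$, $\delta(b)=(M)a$ and $\delta(a')=a$;
\item[(iv)] $\delta$ fixes the parameters and the Opponent names of $w$.
\end{enumerate}
Each name falls under exactly one clause. The recursion in (i) and (ii) goes to older names, by Lemmas~\ref{lemresp} and~\ref{lemnaming}. So $\delta$ is well defined, its values contain only variables which it fixes, and extending $u$ only extends $\delta$.

\begin{lem}[Hiding is substitution]\label{lemhide}
If $m_0m_1\dots m_k$ is a round of an execution, finished or not, then
\[
m_0^-\delta\succ^*m_0^+\delta\succ^*m_1^-\delta=m_1^+\delta\succ^*\cdots\succ^*m_k^-\delta=m_k^+\delta,
\]
where each segment $m_j^+\delta\succ^*m_{j+1}^-\delta$ is the image by $\delta$ of the reduction $m_j^+\gamma_i\succ^*m_{j+1}^-\gamma_i$ performed in the run concerned.
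\end{lem}

\begin{proof}
By (i), applying $\gamma_i$ and then $\delta$ is the same as applying $\delta$. This gives the segments.

It remains to compare the two columns of Table~\ref{tabread}. For a move in $B$, (ii) gives $p\delta=q\delta$. Clause (ii) is also the definition of hiding: it replaces received variables by sent terms and follows $\mu$-pointers through $B$. So $\bar q$ has the witnesses and the tail of $q\delta$, and $\bar q\delta=q\delta$. This settles the last three rows, and the first three become:
\begin{gather*}
L\on a.p\ \succ\ N\on((M)a).p\\
(M)a\on q\delta\ =\ M\on a.p\delta\qquad\qquad a\on q\delta\ =\ a\on\bar q\delta.\qedhere
\end{gather*}
\end{proof}

\begin{prop}[Composition]\label{propcomp}
$\Run(M)\fol\Run(N)=\Run(L)$, and hence $\sem M\fol\sem N=\sem L$.
\end{prop}

\begin{proof}
A play $w\in\Run(M)\fol\Run(N)$ comes from an execution whose rounds are all finished. By Lemma~\ref{lemhide}, the restriction of $\delta$ to the Player names of $w$ is a table for $L$. So $w\in\Run(L)$.

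Conversely, we show by induction that every run of $L$ comes from such an execution. This is clear for $\eps$. Let $wmn$ be a run of $L$, and let $w$ come from $u$. Rename the \ovar-variables received in $B$ away from those of $m$, and start a new round with $m_0=m$. This is a legal Opponent move in $s_1$ or $s_2$, and Lemma~\ref{lemresp} provides a response $m_1$. As long as the response is in $B$, we pass it to the other side, with fresh \ovar-variables, and take the response of that side.

Suppose that this round never ends. As above, $\delta$ restricts to the table of $w$, so the reduction of $m_0^-\delta$ is finite. By Lemma~\ref{lemhide}, the reductions $m_j^+\gamma_i\succ^*m_{j+1}^-\gamma_i$ are then empty for all large $j$. For such a $j$, let $c$ be the head of $m_j^+$. The head of $m_{j+1}^-$ occurs free in $\gamma_i(c)$, so it is older than $c$ by Lemma~\ref{lemresp}. The head of $m_{j+1}^+$ is that same name or $r_1$, which is older still. We obtain an infinite sequence of older and older names, which is impossible.

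So the round ends with an external Player move $m_k$, and $m_0^-\delta\succ^*m_k^+\delta$. The head of the last term is an Opponent name of $w$. Thus $m_k^+$ and $n$ are both obtained by naming the arguments of the irreducible reduct of $m_0^-\delta$, and they are the same move. The extended execution projects to $wmn$.

The equality of view functions follows by Lemma~\ref{leminn}.
\end{proof}

\begin{thm}[Equivalence completeness]\label{thmmain}
$\Gcat$ is a category, and $\sem{-}:\Scat\imp\Gcat$ is a full and faithful functor which is surjective on objects. In particular $\Scat$ and $\Gcat$ are equivalent.
\end{thm}

\begin{proof}
Every arena is some $\sem A$ (Section~\ref{secarenas}). Since $\sem{A\imp B}=\sem A\imp\sem B$, Proposition~\ref{propff} gives a bijection from $\Scat(A,B)$ to the total finite view functions on $\sem A\imp\sem B$. These bijections preserve identities (Lemma~\ref{lemid}) and composition (Proposition~\ref{propcomp}). Hence total finite view functions include the identities, are closed under composition, and inherit the associativity and unit laws from $\Scat$.
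\end{proof}

\section{Relation with the compositional interpretation}\label{seccompo}

We have defined $\sem M$ by executing $M$, whereas~\cite{laurent} proceeds by induction on typing derivations. The theorem does not depend on comparing the two, but the comparison is easy.

\begin{prop}[Compositionality]
The functor $\sem{-}$ has the following properties, and it is the only functor with this action on objects which has them.
\begin{itemize}
\item \emph{Pairing.} For $M:G\imp A$ and $N:G\imp B$, the term $\lambda g.\pair{(M)g}{(N)g}$ denotes the union of $\sem M$ and $\sem N$, played in the two summands.
\item \emph{Currying.} For $M:G\wedge A\imp B$, the term $\lambda g.\lambda a.(M)\pair ga$ denotes $\sem M$.
\item \emph{Generalization.} For $M:G\imp A$ and a parameter $x\notin G$, the term $\lambda g.\Lambda x.(M)g$ denotes $\sem M$ with $x$ turned into an \ovar-variable, played first in the initial move.
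\item \emph{Copycats.} The projections $\lambda z.\pi_iz$, the evaluation $\lambda z.(\pi_1z)\pi_2z$ and the instantiation $\lambda z.z\{t\}$ denote copycats, the last one with $t$ added in front of the instantiation of Player's first move.
\item \emph{Double negation.} For $R=X\vec t$, the term $D_R=\lambda f.\mu\alpha.(f)\lambda a.[\alpha]a$, of type $((R\imp\bot)\imp\bot)\imp R$, has the single maximal view
\[
(r\on f.\alpha)\ (f\on c.\nil)\ (c\on a.\nil)\ (a\on\alpha).
\]
\end{itemize}
\end{prop}

\begin{proof}
For pairing, the initial move $r\on g.i.p$ leads to $M\on g.p$ or to $N\on g.p$. For generalization, $r\on g.o.p$ leads to $M[o/x]\on g.p$. For currying, $r\on g.a.p$ leads to $(M\on z.p)[\pair ga/z]$. This substitution changes the responses $z\on1.q$ and $z\on2.q$ into $g\on q$ and $a\on q$, which name the same moves, and changes no other response. The projections and the instantiation lead from $r\on z.p$ to $z\on i.p$ and $z\on t.p$, and go on as in Lemma~\ref{lemid}. Currying the evaluation gives an identity, up to $\simeq$. The view of $D_R$ is obtained in three reduction steps.

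For uniqueness, represent a morphism by its normal term. Each $\mu$-variable in it has a type $R=X\vec t$. By $(\beta)$ we have $\mu\alpha.K\simeq(D_R)\lambda k.K'$, where $K'$ has $(k)P$ in place of each $[\alpha]P$. So we may assume that $\mu$-variables occur only inside the constants $D_R$. Represent a context by the conjunction of its types. By induction, such a term is then generated by the operations above and composition. Variables come from projections, and pairs, $\lambda$ and $\Lambda$ come from the first three clauses. Eliminations are composites with copycats, after a pairing in the case of application. The constant $D_R$ is the currying of a projection followed by $D_R$. Finally, $\star$ must denote the only view function on the empty arena.
\end{proof}

The first four clauses are those by which Laurent's interpretation functor is defined on terms without $\mu$-variables~\cite[Sections~2.4 and~2.5]{laurent}, and the fifth is its value on double negation elimination, displayed in~\cite[Section~3.5]{laurent}. That functor is therefore the equivalence of Theorem~\ref{thmmain}. Only this last identification takes from~\cite{laurent} the fact that the inductive definition yields a functor.

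\end{document}
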